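\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\la{\lambda}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\l{\mathfrak{l}}
\def\fa{\mathfrak{a}}
\def\fk{\mathfrak{k}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\bbeta{\boldsymbol{\beta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Twisted traces of intertwiners for arbitrary Belavin-Drinfeld data
and arbitrary highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The nonskewsymmetric classical r-matrices of a simple Lie algebra were found by
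Belavin and Drinfeld \cite{BD}. They depend on a nilpotent triple
$(\Gamma_1,\Gamma_2,T)$ and on a continuous Cartan parameter. Schiffmann
\cite{S} showed that triples without the nilpotency condition play the same role
for dynamical r-matrices. Every dynamical r-matrix defines a system of
Knizhnik-Zamolodchikov-Bernard (KZB) equations \cite{Fel}.

Etingof and Schiffmann \cite{ES1} suggested that these equations should have an
interpretation by traces of intertwiners for all dynamical r-matrices. They
proved that twisted traces over Verma modules of a symmetrizable Kac-Moody
algebra $\g$ satisfy the KZB equations and a second order equation, and that
they form an eigenbasis of the corresponding operators. Their result has three
limitations. The triple must be nondegenerate, and only one value of the Cartan
parameter is treated. The highest weights must be generic. Finally, the traces
are obtained only as formal series. The quantum version \cite{ES2} concerns
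quantizations of the same r-matrices and again uses Verma modules. For simple
$\g$ and $T=\mathrm{Id}$ more is known: the normalized traces are Baker-Akhiezer
functions, and at special weights they satisfy resonance relations
\cite{ESt}, \cite{SV}. At such weights traces over Verma modules in general
no longer give a basis.

In this paper we remove the first two limitations, and we remove the third for
intertwiners with values in category $\cO$. More precisely, we prove the
following.

\begin{enumerate}
\item For \emph{every} generalized Belavin-Drinfeld triple of $\g$, degenerate
or not, and \emph{every} Cartan parameter, there is a dynamical r-matrix whose
KZB equations and second order equation are satisfied by twisted traces
(Theorems \ref{T:KZB} and \ref{T:second}). The intertwiners may take values in
any modules with finite dimensional weight spaces.
\item The converse holds at \emph{every} highest weight: twisted traces form a
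topological basis of each joint generalized eigenspace of these operators. For
values in category $\cO$, every formal solution is a single twisted trace
(Theorem \ref{T:basis}).
\item For values in category $\cO$ this basis can be chosen to consist of
exponentials times rational functions, with an explicit common denominator
(Theorem \ref{T:rat}). The normalized traces of \cite[Section 3]{ES1} are also of
this form, so they converge.
\item For simple $\g$, the KZB equations of \emph{every} dynamical r-matrix with
commutative base and nonzero coupling constant are solved in this way near a
generic point (Theorem \ref{T:all}).
\end{enumerate}

The proof of (1) is the argument of \cite{ES1}, in which generators are moved
around the trace. Nondegeneracy becomes unnecessary once the dynamical variable
is allowed to run over the whole Cartan subalgebra. For (2) we replace a Verma
module by its tensor product with a dual Verma module. The Casimir operator then
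acquires Jordan blocks, and an example shows that they cannot be avoided in
general, even for true eigenfunctions. For (3) we show that the matrix of generic
traces and its inverse are both band matrices, up to one denominator.

We do not treat zero coupling constant or noncommutative base. For evaluation
modules over affine algebras our results are statements about formal series only.

\section{Dynamical r-matrices for arbitrary triples}

\paragraph{Preliminaries.} Let $\g=\n_-\oplus\h\oplus\n_+$ be a symmetrizable
Kac-Moody algebra \cite{K} with set of simple roots $\Gamma$. Fix a nondegenerate
invariant symmetric form with $(\alpha,\alpha)>0$ for $\alpha\in\Gamma$, and use
it to identify $\h^*$ with $\h$. The Chevalley generators are normalized by
$(e_\alpha,f_\alpha)=1$, so that $[e_\alpha,f_\alpha]=\alpha$. Let $(e_k)$ and
$(f_k)$ be dual bases of $\n_+$ and $\n_-$ consisting of root vectors, and let
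$(h_j)$ be an orthonormal basis of $\h$. Put
$$\Omega_\h=\sum_j h_j\otimes h_j,\qquad
\Omega=\Omega_\h+\sum_k(e_k\otimes f_k+f_k\otimes e_k).$$
Fix $\rho\in\h$ with $2(\rho,\alpha)=(\alpha,\alpha)$ for $\alpha\in\Gamma$. We
write $Q^+=\Z_{\ge0}\Gamma$, $\hgt$ for the height, and
$x\wedge y=x\otimes y-y\otimes x$.

A \emph{generalized Belavin-Drinfeld triple} is a bijection
$T:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ which preserves inner
products. Extend $T$ linearly and put $Q_1^+=\Z_{\ge0}\Gamma_1$. The triple
induces a form preserving isomorphism $\g_{\Gamma_1}\to\g_{\Gamma_2}$ of the
subalgebras generated by the corresponding Chevalley generators. As in
\cite{ES1}, define Lie algebra endomorphisms $B$ of $\n_-$ and $B^*$ of $\n_+$ by
$Bf_\alpha=f_{T\alpha}$ and $B^*e_{T\alpha}=e_\alpha$ for $\alpha\in\Gamma_1$,
the other generators being sent to zero. They are adjoint to each other and
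preserve the height.

We call $(a,b)\in\h\oplus\h$ \emph{admissible} if $(a,\alpha)=(b,T\alpha)$ for
all $\alpha\in\Gamma_1$. The pairs $(\rho,\rho)$ and $(\beta,T\beta)$,
$\beta\in\Z\Gamma_1$, are admissible.

\paragraph{Definition.} Equip $\h\oplus\h$ with the difference of the forms on
the two summands. A \emph{Cartan parameter} for $T$ is a Lagrangian subspace
$\Lambda\subset\h\oplus\h$ containing the pairs $(\alpha,T\alpha)$,
$\alpha\in\Gamma_1$. Its \emph{base} is $\l=\{x\in\h\mid (x,x)\in\Lambda\}$.

\medskip
Cartan parameters exist because the graph of $T$ is isotropic, and their
elements are admissible. The map $(a,b)\mapsto b-a$ sends $\Lambda$ into
$\l^\perp\subset\h$, and it is onto by a dimension count. The form on $\l$ may be
degenerate. Choose a complement $\fa$ to $\l^\perp$ in $\h$; the form identifies
$\fa$ with $\l^*$. Let $(x_j)$ and $(x^j)$ be dual bases of $\l$ and $\fa$, and
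put $p(y)=\sum_j(y,x^j)x_j$ for $y\in\h$.

\begin{lem}
There is a unique skewsymmetric form $s$ on $\h$ which vanishes on
$\fa\times\fa$ and satisfies
\begin{equation}\label{E:s}
s(x,b-a)=\Big(x,\frac{a+b}{2}-p(a)\Big),\qquad x\in\h,\ (a,b)\in\Lambda.
\end{equation}
\end{lem}
\begin{proof}
The right side vanishes if $a=b$, so it defines a bilinear form on
$\h\times\l^\perp$. It also vanishes for $x=b-a$, since $(a,a)=(b,b)$ and
$p(a)\in\l$. So this form is skewsymmetric on $\l^\perp$, and it extends
uniquely in the required way.
\end{proof}
We regard $s$ as an element of $\h\otimes\h$, by $(s,x\otimes y)=s(x,y)$.

For $\la\in\h$ define operators on $\n_-$ and their adjoints on $\n_+$:
$$\tau=Be^{\ad\la},\quad \sigma=\tau(1-\tau)^{-1},\qquad
\tau^*=e^{-\ad\la}B^*,\quad\sigma^*=\tau^*(1-\tau^*)^{-1}.$$
In each height they are finite matrices over the ring
$\cR=\C[[e^{-(\alpha,\la)},\ \alpha\in\Gamma]]$. Let $d_n$ be the determinant of
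$1-\tau$ on $\bigoplus_{0<\hgt\alpha\le n}\g_{-\alpha}$, and let
$d=\lim d_n\in\cR$. Only periodic $T$-orbits of roots contribute to $d_n$, and
$B$ has finite order on the corresponding root spaces. Thus $d_n$ is a finite
product of factors
\begin{equation}\label{E:factors}
1-\theta e^{-(\gamma,\la)},\qquad \theta\text{ a root of unity},\quad
\gamma\in Q_1^+\setminus\{0\},\quad T\gamma=\gamma .
\end{equation}
Each such $\gamma$ lies in $\l$. Hence the entries of $\sigma$ restrict to
meromorphic functions on $\fa=\l^*$.

\begin{prop}\label{P:r}
Let $r_\n(\la)=-\sum_kf_k\otimes e_k+\sum_ke_k\wedge\sigma f_k$. The function
\begin{equation}\label{E:r}
r(\la)=-\tfrac12\Omega_\h+s+r_\n(\la),\qquad\la\in\fa=\l^*,
\end{equation}
is $\l$-invariant, satisfies $r+r^{21}=-\Omega$, and solves the classical
dynamical Yang-Baxter equation
$$\sum_j\big(x_j^{(1)}\partial_{x^j}r^{23}-x_j^{(2)}\partial_{x^j}r^{13}
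+x_j^{(3)}\partial_{x^j}r^{12}\big)
+[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0.$$
\end{prop}
\begin{proof}
The first two assertions are clear. For any $r$ with $r+r^{21}=-\Omega$, define a
skewsymmetric operator $R$ by $(r,x\otimes y)=((R-\frac12)x,y)$. Put
$x^\pm=(R\pm\frac12)x$, and let $\bar x\in\l^*$ be the restriction of
$(x,\cdot)$. The three commutators, paired with $x\otimes y\otimes z$, give
$([x,y^+],z^+)$, $([x^-,y],z^+)$ and $([x^-,y^-],z)$. Since $x=x^+-x^-$, the sum
telescopes, and the equation becomes
\begin{equation}\label{E:cdybe}
\begin{split}
([x^+,y^+],z^+)&-([x^-,y^-],z^-)\\
&+((\partial_{\bar x}R)y,z)+((\partial_{\bar y}R)z,x)+((\partial_{\bar z}R)x,y)=0.
\end{split}
\end{equation}
The left side is skewsymmetric in $x,y,z$.

For the function (\ref{E:r}), and $f\in\n_-$, $e\in\n_+$, $x,y\in\h$, we have
\begin{gather*}
f^+=(1-\tau)^{-1}f,\quad f^-=\tau f^+,\qquad
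e^-=-(1-\tau^*)^{-1}e,\quad e^+=\tau^*e^-,\\
(x^\pm,y)=s(x,y)\pm\tfrac12(x,y).
\end{gather*}
It suffices to check (\ref{E:cdybe}) on homogeneous arguments of total height
zero. If all three lie in $\h$, every term vanishes. If none does, there are no
derivative terms, and the other two cancel because $\tau$ and $\tau^*$ are
adjoint Lie algebra homomorphisms. For the remaining case $(x,f,e)$, $x\in\h$, use
$\partial_{\bar x}\sigma=(1-\tau)^{-1}\tau\ad\bar x\,(1-\tau)^{-1}$. The left side
of (\ref{E:cdybe}) is then
$$\big((\tau\circ\ad(x^+-\bar x)-\ad x^-\circ\tau)f^+,\,e^-\big).$$
It vanishes if $(x^+-\bar x,\alpha)=(x^-,T\alpha)$ for all $\alpha\in\Gamma_1$.
As $(\bar x,\alpha)=(x,p(\alpha))$, this is (\ref{E:s}) for the pair
$(\alpha,T\alpha)$.
\end{proof}

\paragraph{Examples.} i) Let $\l_T$ be the orthogonal complement of the vectors
$\alpha-T\alpha$. The graph of $T$ and the diagonal copy of $\l_T$ span a Cartan
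parameter with base $\l_T$. The triple is called \emph{nondegenerate} if the form
on $\l_T$ is nondegenerate. One can then take $\fa=\l_T$, and (\ref{E:r}) is the
r-matrix $r_T$ of \cite{ES1}.

ii) If $\l=0$, then $T$ is nilpotent and (\ref{E:r}) is a constant
Belavin-Drinfeld r-matrix with arbitrary continuous parameter. For simple $\g$
the intermediate cases appear in \cite{S} and \cite[Appendix A]{ES3}.

iii) Let $\Gamma_1,\Gamma_2\subset\Gamma$ be mutually orthogonal copies of an
affine diagram, identified by $T$ (the diagram $\Gamma$ may be connected). If
$\delta$ is the null root of $\Gamma_1$, then $\delta-T\delta$ is a nonzero
element of $\l_T\cap\l_T^\perp$. So this triple is degenerate.

\section{Traces of chains of intertwining operators}

\paragraph{3.1. Formal series and traces.} By a \emph{weight module} we mean an
$\h$-diagonalizable $\g$-module with finite dimensional weight spaces. Fix weight
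modules $V_1,\dots,V_N$. Both modules from category $\cO$ and loop modules over
affine algebras are allowed. For $x\in\g$, let $x^{(i)}$ be its action on $V_i$,
and put $x^V=\sum_ix^{(i)}$.

For $\ba=(a_0,\dots,a_N)\in\h^{N+1}$ set
$$V_\ba=V_1[a_1-a_0]\otimes\dots\otimes V_N[a_N-a_{N-1}].$$
We say that the monomial $ve^{(a_0,\la)}$, $v\in V_\ba$, has \emph{degree} $\ba$.
Here $\la$ runs over all of $\h$. Call $\ba$ admissible if $(a_0,a_N)$ is. For such
$\ba$ put
\begin{gather*}
P=\{\bbeta\in(Q^+)^{N+1}\mid\beta_0\in Q_1^+,\ \beta_N=T\beta_0\},\\
W_\ba=\prod_{\bbeta\in P}V_{\ba-\bbeta}\,e^{(a_0-\beta_0,\la)}.
\end{gather*}
The coefficient at $\bbeta=0$ is called the \emph{leading coefficient}. The space
$W_\ba$ is the inverse limit of the finite dimensional quotients obtained by
discarding the terms with $\sum_i\hgt\beta_i>m$. We give these quotients the
discrete topology. By (\ref{E:factors}), multiplication by $d^{\pm1}$ and
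$d_n^{\pm1}$ preserves $W_\ba$.

For $x\in\h$ and $0\le i\le N$ let
$\nabla_i(x)=\partial_x+x^{(1)}+\dots+x^{(i)}$ and
$\Delta_i=\sum_j\nabla_i(h_j)^2$. In degree $\bb$ these operators act by $(b_i,x)$
and $(b_i,b_i)$. Define
\begin{align*}
K_i&=\tfrac12(\Delta_i-\Delta_{i-1})+\sum_{j>i}r_\n^{ij}-\sum_{j<i}r_\n^{ji},
\qquad 1\le i\le N,\\
D&=\Delta_N-2S,\qquad S=\sum_k\sum_{l\ge1}l\,(\tau^lf_k)^Ve_k^V .
\end{align*}
To see that they act on $W_\ba$, let $e_k\in\g_\alpha$. For $i<j$ the term
$f_k^{(i)}e_k^{(j)}$ lowers the components $i,\dots,j-1$ of the degree by $\alpha$.
A nonzero product of $e_k^{(i)}$ and $(\tau^lf_k)^{(j)}$, $l\geq 1$, lowers the
degree by $\bbeta$, where
$$\beta_m=(\alpha+T\alpha+\dots+T^{l-1}\alpha)
-\mathbf 1_{m\ge i}\,\alpha+\mathbf 1_{m\ge j}\,T^l\alpha .$$
These shifts lie in $P\setminus\{0\}$, and each occurs finitely many times. So
$K_i$ and $D$ are continuous triangular operators on $W_\ba$. The next lemma
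identifies the $K_i$ with the KZB operators.

\begin{lem}\label{L:restrict}
Let $\Lambda$ be a Cartan parameter and $(a_0,a_N)\in\Lambda$. Then the series in
$W_\ba$ have $\l$-invariant coefficients and are determined by their termwise
restrictions to $\fa=\l^*$. On these restrictions,
\begin{equation}\label{E:KZBop}
K_i=\sum_jx_j^{(i)}\partial_{x^j}+\sum_{j>i}r(\la)^{ij}-\sum_{j<i}r(\la)^{ji}
\end{equation}
and $D=\sum_j\big(\partial_{\bar h_j}+(h_j^+)^V\big)^2-2S$.
\end{lem}
\begin{proof}
Consider a monomial of degree $\bb\in\ba-P$. Put $\nu_i=b_i-b_{i-1}$ and
$\nu=b_N-b_0$. Then $(b_0,b_N)\in\Lambda$, so $\nu\in\l^\perp$. By (\ref{E:s}),
$(y,b_N)=(y,p(b_0))+(y^+,\nu)$ for $y\in\h$. Thus $\bb$ is determined by the
$\nu_i$ and $p(b_0)$. Since $\partial_{\bar y}$ acts by $(y,p(b_0))$, the formula
for $D$ also follows. Finally,
$$\frac{(b_i,b_i)-(b_{i-1},b_{i-1})}{2}
=\Big(\nu_i,\frac{b_0+b_N}{2}\Big)
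-\frac12\sum_{j>i}(\nu_i,\nu_j)+\frac12\sum_{j<i}(\nu_j,\nu_i).$$
By (\ref{E:s}), the first term on the right equals
$(\nu_i,p(b_0))+\sum_{j>i}s(\nu_i,\nu_j)-\sum_{j<i}s(\nu_j,\nu_i)$. This gives
(\ref{E:KZBop}).
\end{proof}

For fixed $\nu\in\l^\perp$, the vectors $a$ with $(a,a+\nu)\in\Lambda$ form a coset
of $\l$. So every exponential on $\l^*$, multiplied by any $\l$-invariant product
of weight vectors, is a leading term in one of the spaces of the lemma.

\paragraph{Definition.} Let $\ba$ be admissible. A \emph{chain} $X$ \emph{of type}
$\ba$ consists of the following data.
\begin{enumerate}
\item[(a)] Weight modules $X_0,\dots,X_N$, the weights of $X_i$ lying in
$a_i-\rho-Q^+$.
\item[(b)] Intertwiners $\Phi_i:X_i\to X_{i-1}\hat\otimes V_i$, $1\le i\le N$.
Here $Y\hat\otimes V=\bigoplus_\mu\prod_\eta Y[\eta]\otimes V[\mu-\eta]$, which is
the usual tensor product if $Y,V\in\cO$.
\item[(c)] A linear map $J:X_0\to X_N$ such that
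\begin{equation}\label{E:J}
Jf=B(f)J,\qquad eJ=JB^*(e)\qquad(f\in\n_-,\ e\in\n_+).
\end{equation}
It must send $X_0[a_0-\rho-\beta]$ to $X_N[a_N-\rho-T\beta]$ if $\beta\in Q_1^+$,
and to zero otherwise.
\end{enumerate}
The \emph{twisted trace} of $X$ is
$$\F_X=d\,e^{(\rho,\la)}\Tr_{X_0}(\Phi_1\cdots\Phi_NJe^\la)\in W_\ba .$$
The coefficient of degree $\bb$ in $d^{-1}\F_X$ is the trace of a composition
passing through the finite dimensional spaces $X_i[b_i-\rho]$, so it is well
defined. A chain of type $\ba-\bbeta$, $\bbeta\in P$, is also of type $\ba$, and
traces add under direct sums.

Let $M_\mu$ be the Verma module with highest weight vector $v_\mu$. The following
is \cite[Lemma 3.2]{ES1}; nondegeneracy plays no role in it.

\begin{lem}\label{L:J}
For admissible $(a,b)$, the map $J:M_{a-\rho}\to M_{b-\rho}$ given by
$uv_{a-\rho}\mapsto B(u)v_{b-\rho}$, $u\in U(\n_-)$, satisfies {\rm(c)}.
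\end{lem}
\begin{proof}
Only the relation $e_\gamma J=JB^*(e_\gamma)$, $\gamma\in\Gamma$, needs proof. If
$\gamma\notin\Gamma_2$, then $e_\gamma$ kills the image of $J$. If
$\gamma\in\Gamma_2$, both sides vanish in the weights outside $a-\rho-Q_1^+$. On the
sum of the other weight spaces, $J$ is by admissibility an isomorphism of Verma
modules along $\g_{\Gamma_1}\cong\g_{\Gamma_2}$.
\end{proof}

\paragraph{3.2. The first order equations.} We normalize the Casimir operator as
$$C=\sum_j\big(h_j+(\rho,h_j)\big)^2+2\sum_kf_ke_k .$$
It commutes with $\g$ on each $X_i$, and it acts on $M_{a-\rho}$ by $(a,a)$. Let
$C_iX$ be the chain obtained from $X$ by replacing $\Phi_i$ with $\Phi_iC$ (for
$i=0$, by replacing $J$ with $JC$).

\begin{theo}\label{T:KZB}
For every triple and every chain $X$,
$$K_i\F_X=\tfrac12(\F_{C_iX}-\F_{C_{i-1}X}).$$
In particular, let $(a_0,a_N)$ lie in a Cartan parameter $\Lambda$, and let $C$ act
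on each $X_i$ by a scalar $c_i$. Then $\F_X$ satisfies the KZB equations of the
r-matrix {\rm(\ref{E:r})}:
$$\Big(\sum_jx_j^{(i)}\partial_{x^j}+\sum_{j>i}r(\la)^{ij}
-\sum_{j<i}r(\la)^{ji}\Big)\F_X=\frac{c_i-c_{i-1}}{2}\,\F_X .$$
\end{theo}
\begin{proof}
For $u\in U(\g)$ put
$$\langle u\rangle_i=e^{(\rho,\la)}
\Tr(\Phi_1\cdots\Phi_i\,u\,\Phi_{i+1}\cdots\Phi_NJe^\la),\qquad
F=\langle1\rangle_i=d^{-1}\F_X .$$
These are series $\sum_{\beta\in Q^+}w_\beta e^{(a_0-\beta,\la)}$ with
$w_\beta\in\prod V_1[\nu_1]\otimes\dots\otimes V_N[\nu_N]$. We extend the notation
$\cR$-linearly in $u$. The intertwining property, the cyclicity of the trace and
(\ref{E:J}) give, for $x\in\g$, $f\in\n_-$ and $e\in\n_+$,
\begin{gather}
\langle x\rangle_i=\langle x\rangle_{i-1}+x^{(i)}F,\qquad
\langle e\rangle_N=\langle\tau^*e\rangle_0,\notag\\
\langle fu\rangle_N=f^V\langle u\rangle_N+\langle u\,\tau(f)\rangle_N.\label{E:around}
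\end{gather}
Take $u=1$. Since $1-\tau$ and $1-\tau^*$ are invertible over $\cR$ in each height,
we get
\begin{equation}\label{E:one}
\langle f\rangle_i=\Big((\sigma f)^V+\sum_{j\le i}f^{(j)}\Big)F,\qquad
\langle e\rangle_i=-\Big((\sigma^*e)^V+\sum_{j>i}e^{(j)}\Big)F.
\end{equation}
The intertwining property also gives
$$\langle fe\rangle_i-\langle fe\rangle_{i-1}
=e^{(i)}\langle f\rangle_{i-1}+f^{(i)}\langle e\rangle_i.$$
Substitute (\ref{E:one}), take $(f,e)=(f_k,e_k)$, and sum over $k$ height by height,
using $\sum f_k\otimes\sigma^*e_k=\sum\sigma f_k\otimes e_k$. By Section 3.1 the sums
are finite in each degree. The Cartan part of $C$ contributes $\Delta_iF$ to
$\langle C\rangle_i$. We obtain
\begin{equation}\label{E:diff}
\tfrac12\big(\langle C\rangle_i-\langle C\rangle_{i-1}\big)=(K_i+\kappa^{(i)})F,
\qquad\kappa=\sum_k[e_k,\sigma f_k].
\end{equation}

The element $\kappa$ has height zero, so it lies in $\h\otimes\cR$. For $x\in\h$,
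$$(\kappa,x)=-\Tr_{\n_-}(\sigma\ad x)=\partial_x\log d .$$
Writing $\nabla_i(\kappa)=\sum_j(\kappa,h_j)\nabla_i(h_j)$, we therefore have
\begin{equation}\label{E:conj}
d^{-1}\circ\Delta_i\circ d=\Delta_i+2\nabla_i(\kappa)+d^{-1}\Delta_0(d).
\end{equation}
Hence $d^{-1}\circ K_i\circ d=K_i+\kappa^{(i)}$, and the first assertion is
(\ref{E:diff}) multiplied by $d$. The second follows from Lemma \ref{L:restrict}.
\end{proof}

\paragraph{3.3. The second order equation.}

\begin{theo}\label{T:second}
For every triple and every chain $X$ one has $D\F_X=\F_{C_NX}$.
\end{theo}
\begin{proof}
In (\ref{E:around}) take $u=e$, commute $e$ past $\tau(f)$, and replace $f$ by
$(1-\tau)^{-1}f$. This gives
$$\langle fe\rangle_N=((1+\sigma)f)^V\langle e\rangle_N+\langle[e,\sigma f]\rangle_N.$$
Now use (\ref{E:one}) and $\sigma(1+\sigma)=\sum_l l\tau^l$, and sum over the dual bases:
$$\langle C\rangle_N=\big(\Delta_N-2S+2\nabla_N(\kappa)-2(\kappa,\rho)\big)F.$$
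By (\ref{E:conj}) this says that $\F_{C_NX}=(D-\varphi)\F_X$, where the scalar series
$\varphi=d^{-1}\Delta_0(d)+2(\kappa,\rho)$ does not depend on the $V_i$ or on $X$.

To compute $\varphi$, take $V_i=\C$, $X_i=M_{-\rho}$, $\Phi_i=1$, and $J$ from Lemma
\ref{L:J}. The PBW theorem gives
\begin{equation}\label{E:PBW}
\Tr_{U(\n_-)}\tau=\Tr_{\mathrm{Sym}(\n_-)}\tau=d^{-1},
\end{equation}
so $\F_X=1$. Here $C=0$ and $D1=0$, whence $\varphi=0$.
\end{proof}

For the r-matrix of Example i) and generic Verma modules $X_i$, these two theorems
become Theorems 3.1 and 3.2 of \cite{ES1}.

\paragraph{3.4. Completeness of the traces at arbitrary weights.} Put $D_N=D$ and
$D_{i-1}=D_i-2K_i$. The diagonal part of $D_i$ is $\Delta_i$, and the two theorems
say that
\begin{equation}\label{E:Di}
D_i\F_X=\F_{C_iX},\qquad 0\le i\le N.
\end{equation}
For $\bc\in\C^{N+1}$, let $W_\ba(\bc)$ be the space of $w\in W_\ba$ such that
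$(D_i-c_i)^mw\to0$ as $m\to\infty$, for all $i$. It contains every solution in
$W_\ba$ of the system $K_iw=\frac12(c_i-c_{i-1})w$, $Dw=c_Nw$. We say that a chain
has \emph{spectrum} $\bc$ if $C-c_i$ is locally nilpotent on $X_i$ for all $i$. By
(\ref{E:Di}), its trace then lies in $W_\ba(\bc)$. Finally, put
$\bc(\ba)=((a_0,a_0),\dots,(a_N,a_N))$.

\begin{theo}\label{T:basis}
Let the triple, the weight modules $V_i$ and the admissible $\ba$ be arbitrary.
\begin{enumerate}
\item[(i)] Every $v\in V_\ba$ is the leading coefficient of the trace of a chain of
type $\ba$ and spectrum $\bc(\ba)$.
\item[(ii)] For each $\bbeta\in P$ choose such chains, of type $\ba-\bbeta$, for the
vectors of a basis of $V_{\ba-\bbeta}$. Their traces form a topological basis of
$W_\ba$. Those with $\bc(\ba-\bbeta)=\bc$ form a topological basis of $W_\ba(\bc)$.
The operators $K_i$ and $D$ commute.
\item[(iii)] If all $V_i$ lie in $\cO$, then a series belongs to $W_\ba(\bc)$ if and
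only if it is the trace of a chain of type $\ba$ and spectrum $\bc$.
\end{enumerate}
\end{theo}

Let $M^-=U(\n_+)v^-$ be the lowest weight Verma module of lowest weight $0$. Let $A$
be its graded dual, with $(xy)(m)=-y(xm)$. The weight module
$$Y_\mu=M_\mu\otimes A$$
has weights in $\mu-Q^+$. The space $Y_\mu[\mu]$ is spanned by
$y_\mu=v_\mu\otimes(v^-)^*$.

\begin{lem}\label{L:tilt}
Let $V$ be a weight module. For all $\mu,\mu'\in\h$ and $v\in V[\mu-\mu']$ there is
an intertwiner $\Phi:Y_\mu\to Y_{\mu'}\hat\otimes V$ such that the component of
$\Phi y_\mu$ in $Y_{\mu'}[\mu']\otimes V$ is $y_{\mu'}\otimes v$.
\end{lem}
\begin{proof}
As a module over $\h\oplus\n_+$, $M^-$ is induced from the trivial $\h$-module. The
tensor identity therefore gives $M_\mu\otimes M^-\cong\mathrm{Ind}_\h^\g\C_\mu$, with
generator $v_\mu\otimes v^-$. Applying it again, we get
$$M_\mu\otimes A\otimes M^-\cong\mathrm{Ind}_\h^\g(\C_\mu\otimes A).$$
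So the $\h$-linear map $v_\mu\otimes y\otimes v^-\mapsto y(v^-)\,v_{\mu'}\otimes v$
extends to a $\g$-linear map $\psi:Y_\mu\otimes M^-\to M_{\mu'}\otimes V$. Let $(m_t)$
be a weight basis of $M^-$ and $(m_t^*)$ the dual basis of $A$. After reordering the
factors, $\Phi(x)=\sum_t\psi(x\otimes m_t)\otimes m_t^*$ is the required intertwiner.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:basis}]
(i) By additivity we may assume $v=v_1\otimes\dots\otimes v_N$. Take
$X_i=Y_{a_i-\rho}$, and let $\Phi_i$ be given by Lemma \ref{L:tilt} for $v_i$.

To construct $J$, define $J^-$ on $M^-$ by $uv^-\mapsto B^*(u)v^-$. Lemma \ref{L:J},
with the roles of $\n_+$ and $\n_-$ exchanged, gives $J^-e=B^*(e)J^-$ and
$fJ^-=J^-B(f)$. So the transpose $J_A:A\to A$ of $J^-$ satisfies (\ref{E:J}). It sends
$A[-\beta]$ to $A[-T\beta]$ for $\beta\in Q_1^+$ and kills the other weight spaces. The
relations (\ref{E:J}) are preserved by tensor products. Hence the tensor product $J$ of
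the map of Lemma \ref{L:J} with $J_A$ satisfies (c), and
$Jy_{a_0-\rho}=y_{a_N-\rho}$.

The trace of this chain has leading coefficient $v$. Each $X_i$ is the direct sum of
the generalized eigenspaces of $C$, and $y_{a_i-\rho}$ has eigenvalue $(a_i,a_i)$.
Replace $X_i$ by the summand with this eigenvalue, and compose $\Phi_i$ and $J$ with the
inclusions and projections. The leading coefficient is unchanged, and the spectrum
is now $\bc(\ba)$.

(ii) The chosen traces are unitriangular with respect to a basis of monomials, so they
form a topological basis. In each of the finite dimensional quotients of $W_\ba$, their
nonzero images form a basis of joint generalized eigenvectors of the $D_i$. Hence an
element of $W_\ba(\bc)$ involves only the traces with spectrum $\bc$. Since
$C_iC_jX=C_jC_iX$, equation (\ref{E:Di}) shows that the $D_i$ commute on traces. By
continuity they commute on $W_\ba$.

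(iii) Expand an element of $W_\ba(\bc)$ by (ii), absorb the coefficients into the maps
$J$, and take the direct sum of the chains. We must check that its weight spaces are
finite dimensional. If $V_{\ba-\bbeta}\ne0$, then
$\hgt\beta_{j-1}\le\hgt\beta_j+\mathrm{const}$ for all $j$, because $V_j\in\cO$. Also
$\hgt\beta_N=\hgt\beta_0$. So a bound on one $\hgt\beta_i$ bounds all of them, and only
finitely many summands contribute to a given weight space of $X_i$.
\end{proof}

\paragraph{Remark.} The modules $Y_\mu$ are tilting modules, in general decomposable;
see \cite{So}. Theorem \ref{T:basis} was suggested by the nondegeneracy of the trace
pairing on the Hochschild homology of a smooth and proper category \cite{P}. Neither
theory is needed in the proof.

\paragraph{Example.} One may ask whether true eigenfunctions always come from chains
on which $C$ acts by scalars, as it does on Verma modules. They do not. Let
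$\g=\mathfrak{sl}_2$, $T=\mathrm{Id}$, $N=1$, $\ba=(\rho,\rho)$, and
$$V_1=U(\g)/\big(U(\g)\h+U(\g)fe\big).$$
This module has the basis $w_j=e^j$, $w_{-j}=f^j$ ($j\ge0$), and $few_0=0$. So
$w_0e^{(\rho,\la)}$ is an eigenfunction of $K_1$ and $D$.

For a chain of type $\ba$, the map $\Phi_1J=\sum_j\phi_j\otimes w_j$ is an intertwiner.
Thus $\phi_0=[\phi_1,e]=[\phi_{-1},f]$. On the top weight space $X_0[0]$ this reads
$\phi_0=-e\phi_1=\phi_{-1}f$, so $\phi_0^2=-\phi_{-1}fe\,\phi_1$ there. On
$X_0[-\alpha]$ we have $C=(\rho,\rho)+2fe$ and $(fe)^2=0$. If $C$ is diagonalizable on
$X_0$, it follows that $fe=0$ on $X_0[-\alpha]$. Then $\phi_0^2=0$ on $X_0[0]$, and the
leading coefficient of $\F_X$ vanishes. So $w_0e^{(\rho,\la)}$ is not even in the closed
span of the traces of such chains.

\section{Rationality of the traces}

In this section all $V_i$ lie in $\cO$, and $V=V_1\otimes\dots\otimes V_N$. Fix an
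admissible $\ba$, and write $(a,b)=(a_0,a_N)$ and $\nu=b-a$. Choose $n\ge1$ such that
$V[\nu+\gamma]=0$ for all $\gamma\in\Z\Gamma$ with $\hgt\gamma>n$. Put
$$q=(d_n)^n,\qquad L=n\sum_{0<\hgt\alpha\le n}\hgt(\alpha)\dim\g_\alpha,$$
$$m_0=\#\{\beta\in Q_1^+\mid\hgt\beta\le2L\}\cdot\sum_{\hgt\gamma=0}\dim V[\nu+\gamma]
<\infty.$$
The same $n,q,L,m_0$ serve for all the types $\ba-\bbeta$, since
$\hgt(\beta-T\beta)=0$. We say that a series
$\sum_{\beta\in Q_1^+}w_\beta e^{(a-\beta,\la)}$ has \emph{length} $\le m$ if
$w_\beta=0$ for $\hgt\beta>m$. It is then a finite sum.

\begin{theo}\label{T:rat}
\begin{enumerate}
\item[(i)] If $X_0=M_{a-\rho}$, $X_N=M_{b-\rho}$, and $J$ is the map of Lemma
\ref{L:J}, then $q\F_X$ has length $\le L$.
\item[(ii)] For every admissible $\ba$, the chains in Theorem \ref{T:basis}(i) can be
chosen so that $q\F_X$ has length $\le2L$. Moreover, $(D_i-c_i)^{m_0}=0$ on
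$W_\ba(\bc)$.
\end{enumerate}
\end{theo}

By (\ref{E:factors}), these traces converge absolutely whenever
$\mathrm{Re}\,(\gamma,\la)>0$ for every sum $\gamma$ of a periodic $T$-orbit in $\Gamma$.
They extend meromorphically to all $\la$.

\begin{proof}[Proof of (i)]
Identify both Verma modules with $U(\n_-)$, so that $Je^\la=e^{(a-\rho,\la)}\tau$. For
$u\in U(\n_-)$ and $w\in V$, let $\phi_{u,w}:U(\n_-)\to U(\n_-)\otimes V$ be the
$\n_-$-linear map sending $1$ to $u\otimes w$. Put $t(u,w)=d\,\Tr(\phi_{u,w}\tau)$, and
extend $t$ bilinearly over $\cR$. The vector $\Phi_1\cdots\Phi_Nv_{b-\rho}$ is a finite
sum $\sum_ju_j\otimes w_j$, with $u_j$ of weight $-\gamma_j$ and $\hgt\gamma_j\le n$.
Then
$$\F_X=e^{(a,\la)}\sum_jt(u_j,w_j).$$

The height preserving part of $\phi_{1,w}$ is $x\mapsto x\otimes w$. So $t(1,w)=w$ by
(\ref{E:PBW}). Let $m_f$ be right multiplication by $f\in\n_-$. We have
$$m_f\phi_{u,w}=\phi_{uf,w},\qquad \tau m_f=m_{\tau f}\tau,\qquad
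\phi_{u,w}m_f=\phi_{fu,w}+\phi_{u,fw}.$$
By cyclicity of the trace, $t(uf,w)=t(\tau(f)u,w)+t(u,\tau(f)w)$. Write
$uf=fu-[f,u]$ and replace $f$ by $(1-\tau)^{-1}f$. We obtain the recursion
$$t(fu,w)=t\big([(1+\sigma)f,u],w\big)+t\big(u,\sigma(f)w\big).$$
It lowers the PBW degree of the first argument and does not increase its height. So it
computes $t(u_j,w_j)$ in at most $n$ steps, using $\sigma$ only in heights $\le n$. By
Cramer's rule, $d_n$ and the relevant entries of $d_n\sigma$ are polynomials of degree
$\le L/n$ in the variables $e^{-(\alpha,\la)}$, $\alpha\in\Gamma$. This proves (i).
\end{proof}

Part (ii) rests on the next lemma. Its proof is an algebraic form of the orthogonality
relations for Baker-Akhiezer functions; compare \cite{CE}.

\begin{lem}\label{L:band}
For every polynomial $\Pi$ in $D_0,\dots,D_N$ and every $v\in V_\ba$, the series
$q\,\Pi(q\,ve^{(a,\la)})$ has length $\le2L$.
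\end{lem}
\begin{proof}
We deform $(a,b)$ to the admissible pair
$(a',b')=(a+\varepsilon\rho,b+\varepsilon\rho)$, $\varepsilon\in\C$. For
$\beta\in\Z\Gamma_1$ put $E_\beta=V[\nu+\beta-T\beta]$. Acting on the spaces
$E_\beta e^{(a'-\beta,\la)}$, the operators $D_i$ and $q$ become block matrices whose
entries are polynomial in $\varepsilon$. They are triangular, in the sense that the block
$E_\beta\to E_{\beta+\gamma}$ vanishes unless $\gamma\in Q_1^+$. Triangular matrices form
an algebra, and the $D_i$ commute in it by Theorem \ref{T:basis}(ii). Say that a matrix
has \emph{width} $\le m$ if its blocks vanish for $\hgt\gamma>m$. We shall show that
$q\Pi q$ has width $\le2L$. By polynomiality we may exclude countably many values of
$\varepsilon$.

\emph{Step 1.} The diagonal part $c$ of $D$ acts on $E_\beta$ by the scalar
$c_\beta=(b'-T\beta,b'-T\beta)$. Since $(\rho,\gamma)>0$ for $\gamma\in Q^+\setminus\{0\}$,
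we may assume that $(\xi-\gamma,\xi-\gamma)\ne(\xi,\xi)$ for all such $\gamma$ and all
$\xi$ in $\pm a'+\Z\Gamma$ or $\pm b'+\Z\Gamma$. In particular
$c_{\beta+\gamma}\ne c_\beta$ for $\gamma\in Q_1^+\setminus\{0\}$. So there is a unique
unitriangular matrix $\Psi$ with $D\Psi=\Psi c$.

For the same $\xi$, the Verma modules $M_{\xi-\rho}$ are irreducible, because a singular
vector would have a different eigenvalue of $C$. Hence, by \cite[Lemma 3.1]{ES1}, each
vector of $E_\beta$ is the top coefficient of an intertwiner
$M_{b'-T\beta-\rho}\to M_{a'-\beta-\rho}\otimes V$. The operator $D$ depends only on the
$\g$-module $V$. So by Theorem \ref{T:second} with $N=1$, the traces of these intertwiners
are the columns of $\Psi$. By part (i), $q\Psi$ has width $\le L$.

\emph{Step 2.} We show that $\Psi^{-1}q$ also has width $\le L$. Let $x\mapsto x^\top$ be
the anti-involution of $\g$ which fixes $\h$ and exchanges $e_\alpha$ and $f_\alpha$. Let
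$V^\vee\in\cO$ be the contragredient module. We use a tilde for the objects attached to the
triple $T^{-1}$, the module $V^\vee$ and the pair $(-b',-a')$, which is admissible for
$T^{-1}$. Then $\tilde E_{-T\beta}=E_\beta^*$, and we may keep the same $n$ and $L$. The
anti-involution carries $\tilde\tau$ to $B^*e^{-\ad\la}$, which is conjugate to $\tau^*$.
So $\tilde q=q$.

Write $S=\sum_\gamma S_\gamma e^{-(\gamma,\la)}$. Then $S_\gamma$ is the sum of the
elements
$$l\sum_{e_k\in\g_\alpha}(B^lf_k)e_k$$
over all $(\alpha,l)$ with $\alpha+\dots+T^{l-1}\alpha=\gamma$. The anti-involution carries
this element to $l\sum_{e_k\in\g_{T^l\alpha}}(\tilde B^lf_k)e_k$. Hence
$S_\gamma^\top=\tilde S_{T\gamma}$. The diagonal entry of $\tilde D$ on $\tilde E_{-T\beta}$
is $(a'-\beta,a'-\beta)$. By admissibility it differs from $c_\beta$ by a constant
independent of $\beta$.

Thus the transpose of $D$ equals $\tilde D$ plus a constant. Transposing
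$\Psi^{-1}D=c\Psi^{-1}$ and using uniqueness, we find that the transpose of $\Psi^{-1}$ is
$\tilde\Psi$. The exponents occurring in $q$ are $T$-invariant, so the transpose of the
matrix $q$ is $\tilde q$. By Step 1, $\tilde q\tilde\Psi$ has width $\le L$. So does its
transpose $\Psi^{-1}q$.

\emph{Step 3.} The triangular matrix $\Psi^{-1}\Pi\Psi$ commutes with $c$, so it is block
diagonal. Therefore $q\Pi q=(q\Psi)(\Psi^{-1}\Pi\Psi)(\Psi^{-1}q)$ has width $\le2L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rat}(ii)]
Let $v\in V_\ba$ and $w=q\,ve^{(a,\la)}$. By Lemma \ref{L:band}, the space
$\C[D_0,\dots,D_N]w\subset W_\ba$ consists of series of length $\le2L$ divided by $q$. So
its dimension is at most $m_0$. In this space write $w=\sum_\bc w_\bc$, a finite sum of
joint generalized eigenvectors. By Theorem \ref{T:basis}(iii), each $w_\bc$ is the trace of
a chain of spectrum $\bc$. The operator $D_i$ multiplies leading coefficients by
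$(a_i,a_i)$. So only $w_{\bc(\ba)}$ can have a nonzero leading coefficient, and this
coefficient is $v$. This proves the first assertion.

The traces just constructed are killed by $(D_i-c_i)^{m_0}$. The second assertion now
follows from Theorem \ref{T:basis}(ii).
\end{proof}

\section{Arbitrary dynamical r-matrices for simple Lie algebras}

Let $\g$ be simple and finite dimensional, with simply connected group $G$ and maximal
torus $H$. Let $\l'\subset\g$ be any commutative subalgebra, and let
$\mathcal U\subset\l'^*$ be open and connected. Consider a holomorphic solution
$r':\mathcal U\to(\g\otimes\g)^{\l'}$ of the classical dynamical Yang-Baxter equation with
nonzero coupling constant. After rescaling we may assume $r'+r'^{21}=-\Omega$. Let $K_i'$ be
the KZB operators of $r'$, defined as in (\ref{E:KZBop}). We keep the assumption
$V_i\in\cO$.

\begin{theo}\label{T:all}
Let $\la_0$ lie outside a certain proper closed analytic subset of $\mathcal U$. After
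conjugating $r'$ by an element of $G$, there exist a triple, a Cartan parameter with base
$\l=\l'$, a point $\la_1\in\l^*$ with $d(\la_1)\ne0$, and a formal map $g(\xi)$,
$\xi\in\l^*$, to the centralizer of $\l$ in $G$, with $g(0)=1$, such that the following holds.
For every chain $X$ with $(a_0,a_N)\in\Lambda$ whose trace is a finite sum divided by a power
of $d$, the function
$$\F'_X(\la_0+\xi)=g(\xi)\F_X(\la_1+\xi)$$
satisfies $K_i'\F_X'=\frac12(\F'_{C_iX}-\F'_{C_{i-1}X})$. The functions $\F_X'$ of those
chains which have a spectrum span a dense subspace of $V^\l[[\xi]]$.
\end{theo}

For a toral base on which the form is nondegenerate, the normal form of $r'$ that we need is
contained in \cite{S} and \cite[Appendix A]{ES3}. To cover all commutative bases we use the
relation between dynamical r-matrices and Lagrangian subalgebras \cite{Lu}, \cite{LX},
\cite{KS}, together with two published results. Let $\langle\,,\rangle$ be the difference of
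the forms on the summands of $\g\oplus\g$.
\begin{enumerate}
\item[(A)] (Karolinsky \cite{Ka}; see \cite[Section 2]{EL}.) Every Lagrangian subalgebra of
$\g\oplus\g$ is $G\times G$-conjugate to
$$\fk(T,\Lambda)=\Lambda+\{(f,Bf)\mid f\in\n_-\}+\{(B^*e,e)\mid e\in\n_+\}$$
for some triple $T$ and Cartan parameter $\Lambda$.
\item[(B)] (\cite[Proposition 3.1 and Corollary 3.1]{ES4}.) Let the commutative subalgebra
$\l$ have an $\l$-invariant complement in $\g$. Let $r,r'$ be formal dynamical r-matrices at
$0\in\l^*$ with the same symmetric part, and suppose $r'(0)-r(0)\in\l\wedge\g$. Then
$$r'=(\Ad g\otimes\Ad g)r-\sum_jx_j\wedge(\partial_{x^j}g)g^{-1}$$
for a formal map $g$ to the centralizer of $\l$ with $g(0)=1$.
\end{enumerate}

\begin{proof}
\emph{Step 1.} Use the notation of (\ref{E:cdybe}) for $r'$, and put $\hat x=(x^+,x^-)$. The
vectors $\hat x$ form an isotropic complement to the diagonal in $\g\oplus\g$, and
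$\langle\hat x,(y,y)\rangle=(x,y)$. Hence
$$\fk'_\la=\{(u,u)\mid u\in\l'\}+\{\hat x\mid x\in\g,\ x\perp\l'\}$$
is a Lagrangian subspace, and it meets the diagonal in $\l'$.

We claim that for each $z\in\g$ the operator $\partial_{\bar z}+\ad\hat z$ preserves the
sections of the bundle $\fk'$. For $u\in\l'$ we have
$[(u,u),\hat z]=\widehat{[u,z]}\in\fk'_\la$, since $r'$ is $\l'$-invariant and $\l'$ is
commutative. For $x\perp\l'$, the vector $\partial_{\bar z}\hat x$ lies in the diagonal, so the
same relation shows that $\partial_{\bar z}\hat x+[\hat z,\hat x]$ is orthogonal to $(u,u)$.
By (\ref{E:cdybe}) it is also orthogonal to $\hat y$ for $y\perp\l'$. So it lies in
$\fk'_\la$, which proves the claim.

Taking $z\perp\l'$, we see that $\fk'_\la$ is a subalgebra. For general $z$, the claim says
that the derivative of $\la\mapsto\fk'_\la$ along $\bar z$ is the infinitesimal action of
$-\hat z$. Integrating along paths, we find that all $\fk'_\la$ lie in one $G\times G$-orbit
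$O$. Moreover, the map $G\times\mathcal U\to O$, $(g,\la)\mapsto(g,g)\fk'_\la$, is a
submersion, because the diagonal and the vectors $\hat z$ span $\g\oplus\g$.

\emph{Step 2.} By (A), $O$ contains some $\fk(T,\Lambda)$. Let $r$ be the corresponding
r-matrix (\ref{E:r}), and let $\fk_\la$ be its family of Lagrangian subalgebras. By
(\ref{E:s}), the vector $\hat x$ of $r$ is orthogonal to $\Lambda$ for $x\in\h$, $x\perp\l$, so it lies in
$\Lambda$. Together with the formulas for $f^\pm$ and $e^\pm$ in Section 2, this gives
$$\fk_\la=(e^{-\la},1)\,\fk(T,\Lambda).$$
Let $O'$ be the union of the diagonal $G$-orbits of the $\fk_\la$ with $\la\in\fa$,
$d(\la)\ne0$. By Step 1, applied to $r$, it is open in the classical topology.

For $(a,b)\in\Lambda$ we have $(e^{a-b},1)=(e^{-b},e^{-b})(e^a,e^b)$, and the last factor
normalizes $\fk(T,\Lambda)$. Also $d$ is invariant under translation by $\l^\perp$. So $O'$ is
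the image of the algebraic map
$$G\times\{h\in H\mid d(h)\ne0\}\to O,\qquad(g,h)\mapsto(gh^{-1},g)\,\fk(T,\Lambda).$$
It is therefore constructible, and the Zariski closure $Z$ of $O\setminus O'$ is a proper
$G$-stable subvariety of $O$. By the submersion property, the set of $\la$ with
$\fk'_\la\in Z$ is a proper closed analytic subset of $\mathcal U$.

Let $\la_0$ lie outside this subset. After conjugating $r'$ we have
$\fk'_{\la_0}=\fk_{\la_1}$ for some $\la_1$. Intersecting with the diagonal gives $\l'=\l$,
which is toral. The equality also shows that $r'(\la_0)$ and $r(\la_1)$ have the same pairing
with $x\otimes y$ for all $x,y\perp\l$. So their difference lies in $\l\wedge\g$, and (B)
provides $g(\xi)$.

\emph{Step 3.} Put $\eta_j=(\partial_{x^j}g)g^{-1}$. Conjugation of $K_i$ by $g$ replaces $r$
with $(\Ad g\otimes\Ad g)r$ and adds the term $-\sum_jx_j^{(i)}\eta_j^V$. On $V^\l$ we may also
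add $\sum_j\eta_j^{(i)}x_j^V=0$. The terms acting on $V_i$ alone cancel, since
$[x_j,\eta_j]=0$. What remains is $K_i'$, by the formula in (B). So $K_i'=gK_ig^{-1}$, and the
equations follow from Theorem \ref{T:KZB}.

Finally, let $(a,b)\in\Lambda$ and $v\in V[b-a]$. By the proof of Theorem \ref{T:rat}(ii), the
function $q\,ve^{(a,\la)}$ is a finite sum of traces of the required kind. For fixed $b-a$ the
vector $a$ runs over a coset of $\l$, so the exponentials $e^{(a,\xi)}$ span a dense subspace
of $\C[[\xi]]$. Since $q(\la_1)\ne0$ and $g$ is invertible, the density follows.
\end{proof}

\end{document}
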